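# A short proof of the optimal sample complexity of equal-variance Gaussian DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gao, Tai and Aragam says that learning an equal-variance Gaussian DAG with $d$ nodes and in-degree $q$ takes $n\asymp q\log(d/q)$ samples. We give a short, self-contained proof of both bounds, using their algorithm. The upper bound rests on one exact formula: the Laplace transform of a residual sum of squares minus the squared norm of the noise. The proof needs no random matrix theory, matrix perturbation, analysis of regression coefficients or enumeration of DAGs. The explicit bounds in the original paper need three corrections, and we show that each is necessary.

## 1. The theorem and previous work

Let $G$ be a directed acyclic graph on $\{1,\dots,d\}$ in which every node has at most $q$ parents. A *model* on $G$ is
$$X_k=\mu_k+\varepsilon_k,\qquad \mu_k=\sum_{i\in \mathrm{pa}(k)}\beta_{ik}X_i,$$
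where the $\varepsilon_k$ are independent $N(0,\sigma^2)$ and $|\beta_{ik}|\ge\beta>0$ on every edge. Put $\Sigma=\operatorname{Cov}X$ and $\Delta=\beta^2\sigma^2$. For $M>1$, let $\mathcal F$ be the class of all such models in which the eigenvalues of $\Sigma$ lie in $[1/M,M]$. The task is to recover $G$ from $n$ independent samples.

Bold letters denote sample vectors in $\mathbb R^n$. Let $\Pi_C$ be the orthogonal projection onto the span of $\{\mathbf x_i:i\in C\}$, and put
$$v_{kC}=\tfrac1n\|(I-\Pi_C)\mathbf x_k\|^2 .$$
Here is Algorithm 1 of Gao, Tai and Aragam [GTA], with its two passes written as one.

> **Algorithm with threshold $\gamma$.** Start with $A=\emptyset$ and repeat $d$ times:
> 1. Choose $(k,C)$ minimizing $v_{kC}$ over $k\notin A$, $C\subseteq A$, $|C|\le q$.
> 2. Declare $i\in C$ a parent of $k$ if $v_{k,C\setminus i}-v_{kC}>\gamma$.
> 3. Add $k$ to $A$.

Their main theorem has two halves, Theorems 2.1 and 3.1 of [GTA]. We fix an evident sign misprint in the first.

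**(U)** With $\gamma=\Delta/2$, the algorithm succeeds with probability $1-\delta$ once
$$n\gtrsim \frac{M^5}{\Delta}\Big(q\log\frac dq+\log\frac1\delta\Big).$$

**(L)** If $q\le d/2$ and
$$n\le(1-2\delta)\max\Big\{\frac{\log d}{\beta^2},\frac{q\log(d/q)}{M^2-1}\Big\},$$
then every estimator has worst-case error probability at least $\delta-\log2/\log d$ on $\mathcal F$.

Identifiability of the model is due to Peters and Bühlmann [PB]. The ordering rule is due to Chen, Drton and Wang [CDW], who analyzed it with $O(q^2\log d)$ samples. The best previous results and their methods are as follows.

- **Gao, Tai and Aragam** argue for (U) by operator-norm concentration of sample covariance matrices, followed by perturbation bounds for inverses and Schur complements. For (L) they count bounded-degree DAGs and treat a second ensemble by a six-case divergence computation.

- **Daskalakis, Kandiros and Yao** [DKY] replace $M$ by $\tau=1+\max_i\sum_k\beta_{ik}^2$. They show that order $\max\{\beta^{-4},\tau\beta^{-2}\}\,q\log(d/q)$ samples suffice, and that order $\max\{\beta^{-4},\tau\beta^{-2}\}\log d$ are necessary. They find the ordering by chi-square concentration. They note that the same argument for the parents gives only the factor $\tau^2\beta^{-4}$. They therefore use a second procedure, adapted from [MVL], which tests regression coefficients on unions of candidate sets.

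- **Shin, Kang, Lee and Park** [SKLP] give a polynomial-time algorithm using order $[qM^2(1+\beta^{-2})+(1+M/\Delta)^2]\log d$ samples. It uses the Lasso, sample splitting and a recursive reconstruction of edge weights.

## 2. Results

Call $(k,C)$ *admissible* if $|C|\le q$ and $C$ contains neither $k$ nor a descendant of $k$. In that case $\varepsilon_k$ is independent of $(\mu_k,X_C)$. Call an admissible pair *complete* if $\mathrm{pa}(k)\subseteq C$, and *incomplete* otherwise. Define
$$g_{kC}=\min_a\mathbb E(\mu_k-a^\top X_C)^2=\operatorname{Var}(X_k\mid X_C)-\sigma^2 .$$
Let $\bar\Delta$ be the least $g_{kC}$ over incomplete pairs, with $\bar\Delta=\infty$ if there are none. This is the gap that step 2 must detect. Apart from the restriction $|C|\le q$, it is the gap used in Section 4 of [GTA].

Write $L=q\log(ed/q)$ for $1\le q\le d$. Then $L\ge q$. Also $L\ge\log d$, because $L$ increases with $q$.

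**Theorem 1 (upper bound).** For every model, every $n>q$ and every $0<\gamma\le\bar\Delta/2$, the output $\widehat G$ of the algorithm satisfies
$$\Pr(\widehat G\ne G)\le \exp\Big(3L-\frac n{48}\min\Big\{\frac{2\gamma}{\sigma^2},1\Big\}\Big)+d^2\exp\Big(-\frac n{64}\min\{\beta^4,1\}\Big).$$
Moreover $\bar\Delta\ge\Delta/\tau$, and $\Delta/\tau\ge\beta^2/M$ on $\mathcal F$.

The lower bound requires that in-degree $q$ actually occurs in the class:

**(H)** Some model in $\mathcal F$ has a node with $q$ parents.

The proof in [GTA] tacitly assumes more, namely that every DAG of in-degree at most $q$ occurs in $\mathcal F$.

**Theorem 2 (lower bound).** Assume (H). If an estimator using $n$ samples has error probability at most $p\in(0,1)$ throughout $\mathcal F$, then
$$(1-p)\log\frac dp\le\frac{n\beta^2}2+\log2
\qquad\text{and}\qquad
(1-p)\log\frac{\lfloor d/2\rfloor}p\le\frac{n\beta^4}2+\log2 .$$

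**Corollary 3 (the main theorem of [GTA]).** Assume (H) and $1\le q\le d/2$.

(a) Statement (L) holds with its printed constants.

(b) For $0<\delta<1$ and $\gamma=\beta^2/(2M)$, the algorithm has error probability at most $\delta$ throughout $\mathcal F$ once
$$n\ge c\left[\frac{M^3}{\Delta}\Big(q\log\frac dq+\log\frac1\delta\Big)+\frac{\log(d/\delta)}{\beta^4}\right],$$
where $c$ is an absolute constant.

(c) For $0<\delta\le1/8$, every estimator with that guarantee needs
$$n\ge\max\Big\{\frac{q\log(d/q)}{M^2-1},\ \frac{\log(d/\delta)}{2\beta^4}\Big\}.$$

In particular, the minimax sample complexity is $\asymp q\log(d/q)$, with constants depending only on $\beta,\sigma,M,\delta$.

**Relation to the printed statements.** Statements (U) and (L) are false if read literally, as Section 6 shows. We make three changes: we state (H), we lower the threshold to at most half the correct gap, and we add the term $\beta^{-4}\log(d/\delta)$. The first term in (b) is smaller than the bound in (U), and by (c) every estimator needs the second. So for $\delta\le 1/8$, *whenever any estimator attains the rate in (U), part (b) shows that the algorithm attains it*, up to an absolute constant.

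**What is new.** The proofs in [GTA] and in the ordering phase of [DKY] compare $v_{kC}$ with its population value. We compare it with the realized noise level $\|\boldsymbol\varepsilon_k\|^2/n$. The difference has an exact Laplace transform (Lemma 5). One lower-tail bound from that formula serves for ordering, subset selection and pruning, in a single induction.

The shorter argument also gives a stronger bound. For a nonempty graph and $\gamma=\Delta/(2\tau)$, Theorem 1 needs only
$$n\gtrsim \tau\beta^{-2}\big(L+\log(1/\delta)\big)+\beta^{-4}\log(d/\delta).$$
This recovers the rate of [DKY] without their second procedure, and removes the factor $q$ from their $\beta^{-4}$ term.

**What is borrowed.** Subtracting the noise norm is a familiar step in least-squares theory. Integrating first over the noise and then over the design follows Rahnama Rad [R]. He compares two fitted subsets and needs the spectrum of a difference of projections, which our comparison avoids. The population bounds in Lemma 4 are known in substance [CDW, DKY]. The $\beta^{-4}\log d$ lower bound is due to [DKY], as is the observation that $q\beta^2\le M^2-1$ makes the second term of (L) redundant. We reprove these facts, and check that the models used in the lower bound belong to $\mathcal F$.

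Besides elementary probability, Sections 3–5 use only the data-processing inequality for KL divergence and the formulas
$$\mathbb E e^{\lambda N(0,s^2)}=e^{\lambda^2s^2/2},\qquad \mathbb E e^{\lambda\chi^2_m}=(1-2\lambda)^{-m/2}\quad(\lambda<\tfrac12).$$

## 3. Proof of the upper bound

Call a set of nodes *ancestral* if it contains the parents of each of its members.

**Lemma 4.** Let $(k,C)$ be incomplete.

(a) We have $g_{kC}\ge\Delta/\tau$. On $\mathcal F$ this is at least $\beta^2/M$.

(b) If $C\subseteq A$ for an ancestral set $A$ with $\mathrm{pa}(k)\not\subseteq A$, then $g_{kC}\ge\Delta$.

*Proof.* Fix $a$ and write $\mu_k-a^\top X_C=w^\top X$.

(a) A parent $i\notin C$ has $w_i=\beta_{ik}$. By Cauchy–Schwarz,
$$\beta^2\le w_i^2\le(w^\top\Sigma w)(\Sigma^{-1})_{ii}.$$
With $B=(\beta_{ik})$ we have $\Sigma^{-1}=\sigma^{-2}(I-B)(I-B)^\top$. Hence $\max_i(\Sigma^{-1})_{ii}=\tau/\sigma^2$, and this is at most $M$ on $\mathcal F$.

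(b) Take a topological order that lists $A$ first, and let $i$ be the last parent of $k$. Then $i\notin A$, so $w^\top X$ equals $\beta_{ik}\varepsilon_i$ plus a combination of earlier noise variables. Its variance is at least $\beta^2\sigma^2$. ∎

For the rest of this section, divide the data by $\sigma$ and the threshold by $\sigma^2$, so that $\sigma=1$. Put
$$s_k=\tfrac1n\|\boldsymbol\varepsilon_k\|^2,\qquad D_{kC}=v_{kC}-s_k .$$

**Lemma 5.** For admissible $(k,C)$ and $0<t<1/2$,
$$\mathbb E\,e^{-tnD_{kC}}=(1-2t)^{-|C|/2}\,\big(1+2t(1-2t)g_{kC}\big)^{-(n-|C|)/2}.$$

*Proof.* Almost surely $\Pi_C$ has rank $|C|$. Let $u=(I-\Pi_C)\boldsymbol\mu_k$. Expanding the square gives
$$nD_{kC}=\|u\|^2+2\langle u,\boldsymbol\varepsilon_k\rangle-\|\Pi_C\boldsymbol\varepsilon_k\|^2 .$$
Given $(\boldsymbol\mu_k,\mathbf x_C)$, the vector $\boldsymbol\varepsilon_k$ is standard Gaussian. Since $\Pi_Cu=0$, the variables $\langle u,\boldsymbol\varepsilon_k\rangle\sim N(0,\|u\|^2)$ and $\|\Pi_C\boldsymbol\varepsilon_k\|^2\sim\chi^2_{|C|}$ are conditionally independent. The conditional expectation of $e^{-tnD_{kC}}$ is therefore
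$$(1-2t)^{-|C|/2}\,e^{-t(1-2t)\|u\|^2}.$$
Now $\mu_k$ is a linear function of $X_C$ plus an independent $N(0,g_{kC})$ variable. Hence $\|u\|^2\sim g_{kC}\,\chi^2_{n-|C|}$, and taking expectations gives the formula. ∎

**Proof of Theorem 1.** The last assertion is Lemma 4(a). For the error bound, put
$$K=\max\{1,2\gamma\},\qquad h_{kC}=\min\{g_{kC},K\},\qquad b=\min\{\beta^2,1\},$$
and consider the events
$$D_{kC}>\tfrac23h_{kC}-\tfrac13\gamma\quad\text{for all admissible }(k,C),\tag{1}$$
$$s_j-s_k\le b/2\quad\text{for all }j,k.\tag{2}$$

*Step 1: on these events the algorithm is correct.* For a complete pair, the true coefficients leave the residual $\boldsymbol\varepsilon_k$, so $D_{kC}\le0$. For an incomplete pair, $h_{kC}\ge2\gamma$. Thus (1) gives
$$-\gamma<D_{kC}\le0\ \text{ if complete},\qquad D_{kC}>\tfrac12h_{kC}\ge\gamma\ \text{ if incomplete}.\tag{3}$$

Suppose inductively that $A$ is ancestral. Then every candidate pair is admissible. An incomplete candidate $(k,C)$ cannot be the minimizer:

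- If $\mathrm{pa}(k)\subseteq A$, then $v_{kC}>s_k\ge v_{k,\mathrm{pa}(k)}$.
- Otherwise $h_{kC}\ge b$ by Lemma 4(b). Let $j$ be the first node outside $A$ in a topological order. Then $(j,\mathrm{pa}(j))$ is a candidate, and $v_{kC}>s_k+b/2\ge s_j\ge v_{j,\mathrm{pa}(j)}$.

So the chosen pair is complete, and $A\cup\{k\}$ is ancestral. By (3), the difference
$$v_{k,C\setminus i}-v_{kC}=D_{k,C\setminus i}-D_{kC}$$
exceeds $\gamma$ exactly when $i$ is a parent of $k$. Hence $\widehat G=G$.

*Step 2: event (1) is likely.* Fix an admissible pair, drop the subscripts, and take $t=1/(8K)$. Then $2t(1-2t)g\ge\frac32th$ and $th\le\frac18$. For $0\le y\le\frac3{16}$ we have $\log(1+y)\ge y-y^2/2\ge\frac89y$. Lemma 5 therefore gives
$$\mathbb E\,e^{-tnD}\le(4/3)^{|C|/2}\,e^{-\frac23th(n-|C|)}\le e^{\,q-\frac23tnh}.$$
By Markov's inequality,
$$\Pr\big(D\le\tfrac23h-\tfrac13\gamma\big)\le e^{\,q-tn\gamma/3}=e^{\,q-n\min\{2\gamma,1\}/48}.$$
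There are at most $d(ed/q)^q\le e^{2L}$ admissible pairs, and $q\le L$. A union bound gives the first term of the theorem.

*Step 3: event (2) is likely.* For $j\ne k$, the variables $ns_j$ and $ns_k$ are independent $\chi^2_n$. With $\lambda=b/16$, Markov's inequality gives
$$\Pr(s_j-s_k>b/2)\le e^{-\lambda nb/2}(1-4\lambda^2)^{-n/2}\le e^{-\lambda nb/2+4n\lambda^2}=e^{-nb^2/64}.$$
A union bound over $j,k$ gives the second term. ∎

## 4. Proof of the lower bound

Call a model a *matching model* if its edges are vertex-disjoint and all have weight $\beta$. The empty graph is allowed.

**Lemma 6.** Under (H), every matching model belongs to $\mathcal F$.

*Proof.* Take a model in $\mathcal F$ with an edge. Let $k$ be the first node in a topological order that has a parent. Its parents are sources, so they are independent $N(0,\sigma^2)$. Put $r=(\sum_i\beta_{ik}^2)^{1/2}\ge\beta$.

The variables $\mu_k/r$ and $X_k$ are the inner products of $X$ with two orthonormal vectors. Their covariance matrix
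$$S_r=\sigma^2\begin{pmatrix}1&r\\ r&1+r^2\end{pmatrix}$$
therefore has its eigenvalues in $[1/M,M]$. These eigenvalues have product $\sigma^4$ and sum $\sigma^2(2+r^2)$, so they move toward each other as $r$ decreases. Hence $\sigma^2$ and the eigenvalues of $S_\beta$ also lie in $[1/M,M]$. After reordering the nodes, the covariance of a matching model is block diagonal with blocks $S_\beta$ and $\sigma^2$. ∎

**Proof of Theorem 2.** We use Fano's argument. Let $P_0,\dots,P_m\in\mathcal F$ have distinct graphs $G_0,\dots,G_m$, with $\mathrm{KL}(P_i\|P_0)\le\kappa$ for all $i$. For some $i\ge1$, the event $\{\widehat G=G_i\}$ has probability at most $p/m$ under $P_0$. It has probability at least $1-p$ under $P_i$. Apply data processing to this event. Since binary entropy is at most $\log 2$, we obtain
$$n\kappa\ge(1-p)\log(m/p)-\log2.\tag{4}$$

It remains to compute two divergences. They are unchanged by scaling, so take $\sigma=1$. All the model densities then have the same normalizing constant. With $X_1=\varepsilon_1$ and $X_2=\beta X_1+\varepsilon_2$,
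$$\mathrm{KL}(1\to2\,\|\,\text{no edge})=\tfrac12\mathbb E[X_1^2+X_2^2]-1=\beta^2/2,$$
$$\mathrm{KL}(1\to2\,\|\,2\to1)=\tfrac12\mathbb E[(X_1-\beta X_2)^2+X_2^2]-1=\beta^4/2 .$$

For the first inequality of the theorem, apply (4) with $G_0$ empty and $G_1,\dots,G_d$ distinct single-edge graphs. For the second, let $G_0$ consist of $m=\lfloor d/2\rfloor$ disjoint edges, and obtain $G_i$ by reversing the $i$-th edge. All these matching models lie in $\mathcal F$ by Lemma 6. ∎

## 5. Proof of Corollary 3

A source has variance $\sigma^2$, so $\sigma^2\le M$. If node $k$ has $q$ parents, then $\varepsilon_k=w^\top X$ with $\|w\|^2\ge1+q\beta^2$. Thus $M\ge\sigma^2=w^\top\Sigma w\ge(1+q\beta^2)/M$. It follows that
$$q\beta^2\le M^2-1,\qquad\text{and so}\qquad\frac{q\log(d/q)}{M^2-1}\le\frac{\log d}{\beta^2}.\tag{5}$$

(a) By (5), the hypothesis of (L) says $n\beta^2\le(1-2\delta)\log d$. The first inequality of Theorem 2 then gives $p\ge\frac12+\delta-\log2/\log d$. This exceeds the bound in (L) by $\frac12$.

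(b) The threshold $\gamma=\beta^2/(2M)$ is allowed in Theorem 1. By (5) and $\sigma^2\le M$,
$$\max\Big\{1,\frac{\sigma^2}{2\gamma}\Big\}\le\frac{M^2}{\beta^2}\le\frac{M^3}{\Delta}.$$
Also $\log d\le L\le3q\log(d/q)$, since $q\le d/2$. For a large enough absolute constant $c$, each term in Theorem 1 is therefore at most $\delta/2$.

(c) For $\delta\le1/8$ and $m\ge1$ we have $(1-\delta)\log(m/\delta)-\log2\ge\frac12\log(m/\delta)$. So Theorem 2 gives
$$n\ge\beta^{-2}\log(d/\delta)\qquad\text{and}\qquad n\ge\beta^{-4}\log(\lfloor d/2\rfloor/\delta).$$
Now use (5) and $\lfloor d/2\rfloor/\delta\ge d/(3\delta)\ge\sqrt{d/\delta}$. ∎

By (5), an attained in-degree $q$ cannot grow while $\beta$ and $M$ stay fixed. This is a feature of the class in [GTA], and it is why we have kept all parameters explicit.

## 6. The three corrections are necessary

**The sample size in (U).** Take $\sigma=1$, $M=3$, $q=1$ and $\beta=1/d$. The eigenvalues of $S_\beta$ have product $1$ and sum at most $3$, so (H) holds. For fixed $\delta$, statement (U) says that $n=O(\beta^{-2}\log d)$ samples suffice. But then $n\beta^4\to0$ as $d\to\infty$. By Theorem 2, the worst-case success probability of every estimator tends to $0$.

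The error in [GTA] is in Lemma A.2. It uses a tail bound of the form $e^{-cn\epsilon}$, whereas small deviations have tails of the form $e^{-cn\epsilon^2}$.

**The threshold in (U).** Take $\sigma=\beta=1$, $q=2$ and
$$X_1=\varepsilon_1,\qquad X_2=2X_1+\varepsilon_2,\qquad X_3=X_1+X_2+\varepsilon_3,$$
with any number of isolated nodes. Here $\Delta=1$. To succeed, the algorithm must choose $C=\{1,2\}$ for node $3$. As $n\to\infty$,
$$v_{3,\{2\}}-v_{3,\{1,2\}}\longrightarrow\operatorname{Var}(X_1\mid X_2)=\tfrac15<\tfrac\Delta2 .$$
So with $\gamma=\Delta/2$ the algorithm misses the edge $1\to3$ with probability tending to $1$.

**The missing hypothesis in (L).** Take $\sigma=\beta=1$ and $1<M<\sqrt2$. The argument for (5) shows that no model in $\mathcal F$ has an edge. The estimator that always returns the empty graph never errs. This contradicts (L) for $n=1$, $\delta=1/4$ and $d>16$.

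## 7. Two extensions

These extensions are also discussed in [GTA]. Neither is used above.

**Known order and unequal variances.** Suppose a topological order is given and the algorithm takes the nodes in that order. Then the second case in Step 1 never arises, and event (2) is not needed. The rest of the argument treats one node at a time, so we may rescale by that node's noise variance. For $0<\gamma\le\bar\Delta/2$, the error probability is at most
$$\exp\Big(3L-\frac n{48}\min\{2\gamma/\sigma_{\max}^2,1\}\Big).$$
This gives Proposition 4.1 of [GTA] with $M$ in place of $M^5$.

**Sub-Gaussian noise.** Let the noise variables be independent and centered, with variance $1$ and sub-Gaussian norm at most $\rho$. Define $g_{kC}$ by the minimum in Section 2. Lemma 4 and Step 1 are unchanged.

In place of Lemma 5, use the standard covariance bound [V, Theorem 4.6.1], in the following form. Let $W$ be a fixed $m$-dimensional space of linear forms in the noise, let $0<\eta\le1$ and $z>0$, and suppose $n\ge c_\rho(m+z)/\eta^2$. Then with probability at least $1-2e^{-z}$, the sample mean $\widehat{\mathbb E}$ satisfies
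$$|\widehat{\mathbb E}\,YZ-\mathbb E\,YZ|\le\eta\|Y\|_2\|Z\|_2\qquad\text{for all }Y,Z\in W.$$

Apply this to the span of $\varepsilon_k,\mu_k,X_C$, with $\eta^2=\min\{\gamma,1\}/36$. Every $U=\mu_k-a^\top X_C$ then satisfies
$$\widehat{\mathbb E}(\varepsilon_k+U)^2-s_k\ge(1-\eta)\|U\|_2^2-2\eta\|U\|_2\ge\tfrac23g_{kC}-6\eta^2 .$$
Minimizing over $a$ gives (1). The case $m=1$, $\eta=b/4$ gives (2). The same union bounds yield the same sample complexity, with constants depending on $\rho$.

## References

[CDW] W. Chen, M. Drton and Y. S. Wang. On causal discovery with an equal-variance assumption. *Biometrika* 106 (2019).

[DKY] C. Daskalakis, V. Kandiros and R. Yao. Learning Gaussian DAG models without condition number bounds. ICML 2025. arXiv:2511.06164.

[GTA] M. Gao, W. M. Tai and B. Aragam. Optimal estimation of Gaussian DAG models. AISTATS 2022, PMLR 151, 8738–8757. arXiv:2201.10548. Numbering follows the arXiv version.

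[MVL] S. Misra, M. Vuffray and A. Y. Lokhov. Information theoretic optimal learning of Gaussian graphical models. COLT 2020.

[PB] J. Peters and P. Bühlmann. Identifiability of Gaussian structural equation models with equal error variances. *Biometrika* 101 (2014).

[R] K. Rahnama Rad. Sharp sufficient conditions on exact sparsity pattern recovery. arXiv:0910.0456 (2009).

[SKLP] D. Shin, B. Kang, I. Lee and G. Park. Hold-out scoring for efficient Gaussian DAG learning. arXiv:2610.02785 (2026).

[V] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
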